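\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ind}{\operatorname{ind}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Zero-Dimensional Metrizable Groups\\ of Large Covering Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metrizable topological group of weight at most $2^\omega$ with $\ind=0$ and $\dim=n$ is shown to exist if and only if $2^\omega\ge\aleph_n$. The metrizable spaces whose free Abelian topological groups are zero-dimensional are characterized, and a zero-dimensional complete metric space whose free and free Abelian topological groups are not zero-dimensional is exhibited.
\end{abstract}

\maketitle

The question of whether $\ind G=\dim G$ for every metrizable group\footnote{Here $\dim X\le n$ means that every finite open cover of $X$ has an open refinement no $n+2$ members of which have a common point. \emph{Zero-dimensional} always means $\ind X=0$.} $G$ goes back to Mishchenko (1964). Sipacheva \cite{S06} answered it by embedding a version of Mr\'owka's space in a metrizable group with $\ind G=0<\dim G$. This left open how far apart the two dimensions of a metrizable group can be. To my knowledge, no gap greater than $1$ has been established for such groups, even consistently. For metrizable \emph{spaces}, the gap $1$ is due to Roy \cite{Roy}. The published examples with a larger gap \cite{Mr,Ku} use Mr\'owka's axiom $S(\aleph_0)$, whose consistency was derived from a large cardinal \cite{Do}. Results on spaces do not transfer automatically to groups, because not every zero-dimensional metrizable space embeds in a zero-dimensional metrizable group \cite{S06}.

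In this paper we settle the gap problem for zero-dimensional groups of weight at most $2^\omega$: the value $\dim G=n$ occurs precisely when $2^\omega\ge\aleph_n$. Thus, it is consistent with ZFC, without large cardinals, that all finite values and $\infty$ occur. Whether groups of larger weight give such examples in ZFC is not decided here (see Remark~\ref{rem}). We also determine, in ZFC, which metrizable spaces have zero-dimensional free Abelian topological groups.

The starting point is the argument of \cite[Lemmas~1 and~2]{S23}. There a metric is majorized by an ultrametric with countably many values. The Graev extension of this ultrametric again has countably many values, so that almost all of its balls are clopen, while Przymusi\'nski's Bernstein-type sets \cite{Prz} keep the covering dimension of a subgroup positive. A metrizable space of positive covering dimension has no compatible ultrametric. We therefore use a distance function which is only locally constant off the diagonal, and we match the letters of a word greedily rather than optimally.

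For a set $X$, let $A_0(X)$ be the subgroup of the free Abelian group on $X$ consisting of the elements with coefficient sum $0$. The \emph{Graev extension} of a pseudometric $p$ on $X$ is the seminorm
$$
\|g\|_p=\inf\Bigl\{\sum_i p(x_i,y_i): g=\sum_i(x_i-y_i)\Bigr\},\qquad g\in A_0(X).
$$
By the triangle inequality, the infimum is attained at a \emph{reduced} representation, that is, one in which no $x_i$ equals a $y_j$. Hence $\|x-y\|_p=p(x,y)$, and $\|\cdot\|_p$ is a norm if $p$ is a metric. If $X$ is a Tychonoff space, then $A_0(X)$ is an open subgroup of the free Abelian topological group $A(X)$, and the open $\|\cdot\|_p$-balls about $0$, where $p\le1$ ranges over continuous pseudometrics, form a base at $0$ \cite[Section~7.2]{AT}.

The idea of obtaining zero-dimensional groups from clopen entourages should be credited to \cite{S06}. We prove the version that we need. The estimate in the proof is in the spirit of the analysis of greedy matchings in \cite{RT}.

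\begin{lemma}\label{l1}
Let $X$ be a $T_1$-space, and let $W_0=X\times X, W_1,W_2,\dots$ be symmetric clopen subsets of $X\times X$ such that $W_{k+1}\circ W_{k+1}\circ W_{k+1}\subset W_k$ and the sets $W_k[x]$ form a neighborhood base at each $x\in X$. Put $q(x,y)=\inf\{2^{-k}:(x,y)\in W_k\}$. Then there exist a compatible metric $\sigma\le1$ on $X$ and a function $N\colon A_0(X)\to[0,\infty)$ with the following properties:
\begin{enumerate}
\item $N$ is $\|\cdot\|_\sigma$-continuous, takes countably many values, and $N(0)=0$;
\item $N\ge\|\cdot\|_\sigma$, and $N\ge\|\cdot\|_p$ for every pseudometric $p\le q$.
\end{enumerate}
In particular, the metrizable group $(A_0(X),\|\cdot\|_\sigma)$ is zero-dimensional.
\end{lemma}

\begin{proof}
The metrization lemma \cite[Theorem~8.1.10]{Eng} gives a metric $\rho$ with $q/2\le\rho\le q$. Put $\sigma=\rho^{1/6}$. Since the $W_k$ are clopen, $q$ is locally constant off the diagonal.

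Let $g=\sum_{i\le m}(x_i-y_i)$. Call the $x_i$ positive letters and the $y_j$ negative letters. A \emph{greedy run} repeatedly selects, among the remaining letters, a positive letter $x$ and a negative letter $y$ with $q(x,y)$ least possible, and deletes them at the cost $q(x,y)^{1/6}$. Let $N(g)$ be the least total cost of a greedy run. Every run begins by cancelling equal letters at no cost, so $N(g)$ does not depend on the representation of $g$. Everything in (1) and (2) except continuity is now clear.

Fix $g$ with a reduced representation $\sum_{i\le m}(x_i-y_i)$. Choose $\eta>0$ so that
$$
q(x,y)=q(x_i,y_j)>\eta\quad\text{whenever $\rho(x,x_i)\le\eta$ and $\rho(y,y_j)\le\eta$.}
$$
Let $3\delta^6\le\eta$ and $\|u\|_\sigma<\delta$, and write $u=\sum_k(z_k-z_k')$ with $\sum_k\rho(z_k,z_k')^{1/6}<\delta$. Consider any greedy run on the letters of $g$ and $u$ together.

During the run we keep the remaining letters divided into $2m$ \emph{main} letters, initially those of $g$, and \emph{short pairs} of letters of opposite signs, initially the pairs $(z_k,z_k')$. The \emph{length} of a short pair is the $\rho$-distance between its letters. Let $\Phi$ be the sum of the sixth roots of these lengths. We show that $\Phi$ never increases and that each main letter stays within $3\delta^6$ of the letter of $g$ which it represents.

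Suppose that some short pair remains, and let $(x,y)$ be the next pair selected. Then $q(x,y)\le2\ell$ for the length $\ell$ of every short pair. In particular, $q(x,y)\le2\delta^6\le\eta$, so $x$ and $y$ are not both main. There are three cases.

(a) The letters $x$ and $y$ form a short pair of length $\ell$. Then $\Phi$ drops by $\ell^{1/6}$, and the cost is at most $2\ell^{1/6}$.

(b) One letter is main and the other belongs to a short pair of length $\ell$. The remaining letter of this pair takes over the role of the main letter, which thereby moves by at most $3\ell$. Again $\Phi$ drops by $\ell^{1/6}$, and the cost is at most $2\ell^{1/6}$.

(c) The letters belong to different short pairs, of lengths $\ell\ge\ell'$. The two remaining letters form a new short pair, of length at most $\ell+3\ell'$. By concavity,
$$
(\ell+3\ell')^{1/6}\le\ell^{1/6}+\tfrac12(\ell')^{1/6}.
$$
So $\Phi$ drops by at least $\frac12(\ell')^{1/6}$, and the cost is at most $2(\ell')^{1/6}$.

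The lengths occurring in case (b) satisfy $\sum\ell^{1/6}\le\delta$, whence $\sum3\ell\le3\delta^6$, as required. Each step reduces the number of short pairs by one and costs at most four times the drop of $\Phi$. Thus, the short pairs disappear at a total cost of at most $4\delta$. At that moment the $q$-distances between positive and negative letters are the same as for $g$. Hence the possible continuations of the run have exactly the costs of the greedy runs for $g$, and
$$
N(g)\le N(g+u)\le N(g)+4\delta.
$$
This proves continuity. If $r>0$ is not a value of $N$, then $\{N<r\}$ is a clopen neighborhood of $0$ contained in the $\|\cdot\|_\sigma$-ball of radius $r$.
\end{proof}

The next lemma gives the upper bound. Its combinatorial core is the iterated enumeration of $\omega_n$ familiar from the theorems of Kuratowski \cite{Kur} and Goblot \cite{Go}.

\begin{lemma}\label{l2}
If $M$ is a zero-dimensional metrizable space of weight at most $\aleph_n$, then $\dim M\le n$.
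\end{lemma}

\begin{proof}
For a well-ordered set $D$ of type at most $\omega_m$ and $P\subset D$, we define a simplicial complex $K_m(D,P)$ with vertices in $P$. It is empty if $P$ is empty. Otherwise, $K_0(D,P)$ is the single vertex $\min P$. For $m\ge1$, let $D_\xi$ be the set of predecessors of $\xi\in D$, equipped with a fixed new well-ordering of type at most $\omega_{m-1}$, and put
$$
K_m(D,P)=\bigcup_{\xi\in P}\xi*K_{m-1}(D_\xi,P\cap D_\xi),
$$
where $\xi*K$ is the cone over $K$ with vertex $\xi$. Induction on $m$ gives the following properties:
\begin{enumerate}
\item[(i)] each simplex has at most $m+1$ vertices, and each nonempty subset of $P$ with at most $m$ elements is a simplex;
\item[(ii)] for each finite $\tau$, the set $\{P:\tau\in K_m(D,P)\}$ is open in $2^D$;
\item[(iii)] $K_m(D,P)$ is contractible if $P\ne\varnothing$.
\end{enumerate}
For (ii) with $m=0$, note that every element of $D$ has finitely many predecessors. For (iii), attach the cones in the order of their vertices. The first cone is a point. By (i), every later cone meets the union of the preceding ones exactly in its base, which is contractible. At limit stages, use the fact that an increasing union of contractible subcomplexes is contractible.

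Write $K(P)=K_n(\omega_n,P)$, and let $\Delta(s)$ be the geometric simplex on a finite nonempty set $s\subset\omega_n$. By induction on $|s|$ we choose continuous maps $h_{s,P}\colon\Delta(s)\to K(P)$ for all $P\supset s$, which extend the maps chosen for the faces of $s$ and depend on $P$ in a locally constant way. For a given $P$, an extension exists by (iii). Its image lies in a finite subcomplex, so by (ii) the same extension serves all nearby $P$. It remains to split the compact zero-dimensional space $\{P:P\supset s\}$ into finitely many suitable clopen sets.

Any open cover of $M$ has a clopen refinement $\{C_\xi:\xi<\omega_n\}$. The map $x\mapsto P(x)=\{\xi:x\in C_\xi\}$ is continuous. Take a locally finite partition of unity $\varphi=(\varphi_\xi)$ such that $\varphi_\xi$ vanishes outside $C_\xi$, and put
$$
\psi(x)=h_{s(x),P(x)}(\varphi(x)),\quad\text{where } s(x)=\{\xi:\varphi_\xi(x)>0\}.
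$$
Given $x_0$, let $s$ be the finite set of those $\xi$ for which $x_0$ is in the closure of $\{\varphi_\xi>0\}$. Near $x_0$ we have $s(x)\subset s\subset P(x)$ and $\psi=h_{s,P(x_0)}\circ\varphi$. So the barycentric coordinates $\psi_\xi$ are continuous. The open sets $\{\psi_\xi>0\}\subset C_\xi$ cover $M$, and no $n+2$ of them have a common point.
\end{proof}

We now fix $n\ge1$ with $\aleph_n\le2^\omega$ and construct an $n$-dimensional space to which Lemma~\ref{l1} applies. As in Mr\'owka's work \cite{Mr}, its dimension is detected by cubes in a larger complete space. The cubes are found with the help of Przymusi\'nski's idea of $n$-Bernstein sets \cite{Prz}.

Let $T=[0,1]^n$ with the maximum metric, and let $C=\{0,1\}^\omega$ with the usual ultrametric, bounded by $1$. Both distances are denoted by $|\cdot-\cdot|$. For $(i,g)\in J=\{0,\dots,n\}\times\omega$, put
$$
\Gamma_{i,g}=\Bigl\{t\in T:\text{some coordinate of $t$ lies in }\frac{i}{2n+1}+2^{-g}\mathbb Z\Bigr\},
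$$
and let $v_{i,g}(t)$ be the distance from $t$ to $\Gamma_{i,g}$. Clearly, $\Gamma_{i,g}\subset\Gamma_{i,g+1}$. The set $T\setminus\Gamma_{i,g}$ has finitely many components, each of diameter at most $2^{-g}$.

We write points of $Y=T\times C^J$ as $x=(t(x),(x_{i,g}))$ and equip $Y$ with the metric
\begin{multline*}
d(x,y)=|t(x)-t(y)|+\sum_{(i,g)\in J}2^{-g}\Bigl(|x_{i,g}-y_{i,g}|\\
+\bigl\|v_{i,g}(t(x))e_{x_{i,g}}-v_{i,g}(t(y))e_{y_{i,g}}\bigr\|\Bigr),
\end{multline*}
where the $e_c$ are the unit vectors of $\ell^1(C)$. This metric is complete. A sequence converges to $x$ if and only if it converges in the product topology and its $(i,g)$th coordinate is eventually constant whenever $t(x)\notin\Gamma_{i,g}$.

The \emph{type} of $x$ is the tuple $\gamma(x)$ with entries
$$
\gamma_i(x)=\min\{g:t(x)\in\Gamma_{i,g}\}\in\omega\cup\{\infty\},\qquad i\le n.
$$
The $n+1$ numbers $i/(2n+1)$ are distinct modulo the dyadic rationals, while $t(x)$ has only $n$ coordinates. So at least one entry is $\infty$. There are countably many types $\gamma$, and the points of type $\gamma$ form a $G_\delta$-set $Y_\gamma$. Put $F(\gamma)=\{i:\gamma_i<\infty\}$, and let $b_i(x)=x_{i,\gamma_i}$ for $x\in Y_\gamma$ and $i\in F(\gamma)$.

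Call a set $K\subset Y$ \emph{transversal} if it is homeomorphic to $C$, lies in some $Y_\gamma$ with $F(\gamma)\ne\varnothing$, and all maps $b_i$, $i\in F(\gamma)$, are injective on $K$. Since $Y$ is a metric space of cardinality $2^\omega$, we can list the transversal sets as $K_\alpha$, $\alpha<2^\omega$. Fix a countable dense set $R_0\subset C$. Recursively choose points $x^\alpha\in K_\alpha$ and distinct $c_\alpha\in C$ so that
\begin{itemize}
\item no $b_i(x^\alpha)$ lies in $R_0$ or equals $c_\beta$ or $b_j(x^\beta)$ with $\beta<\alpha$;
\item $c_\alpha$ differs from all $b_j(x^\beta)$ with $\beta\le\alpha$.
\end{itemize}
At each step fewer than $2^\omega$ points are excluded. For $1\le i\le n$, choose $R_i\subset\{c_\alpha:\alpha<2^\omega\}$ of cardinality $\aleph_i$. This is the only use of the assumption $\aleph_n\le2^\omega$. Put
\begin{align*}
E&=\{x\in Y: x_{i,g}\in R_i\text{ whenever }g<\gamma_i(x)\},\\
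X&=\{x\in E:F(\gamma(x))=\varnothing\}\cup\bigl(E\cap\{x^\alpha:\alpha<2^\omega\}\bigr).
\end{align*}
The set $E$ is closed in $Y$. It embeds in $T\times C^J\times\prod_{(i,g)}\ell^1(R_i)$, so its weight is at most $\aleph_n$. By construction,
\begin{enumerate}
\item[(X1)] $X$ meets every transversal subset of $E$;
\item[(X2)] for each $i$, the map $b_i$ is injective on $\{x\in X:\gamma_i(x)<\infty\}$ and takes no value in $R_i$ on this set.
\end{enumerate}

\begin{lemma}\label{l3}
The uniformity of $(X,d)$ has a countable base consisting of symmetric clopen subsets of $X\times X$.
\end{lemma}

\begin{proof}
Fix $k\in\omega$. For $i\le n$ and a component $Q$ of $T\setminus\Gamma_{i,k}$, let $V(i,Q)$ consist of the pairs $(x,y)\in X\times X$ such that $t(x),t(y)\in Q$ and, for all $(j,g)$ with $g\le k$,
$$
|x_{j,g}-y_{j,g}|\le2^{-k},\quad\text{and}\quad x_{j,g}=y_{j,g}\ \text{ if $j=i$ or $\overline Q\cap\Gamma_{j,g}=\varnothing$.}
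$$
Let $V_k$ be the union of these finitely many symmetric sets. Each of them is open, since equality is demanded only for coordinates which are locally constant over $Q$.

Let $(x,y)\in V(i,Q)$ and $g\le k$. Either $x_{j,g}=y_{j,g}$, or $v_{j,g}\le2^{-k}$ on $Q$. In both cases the corresponding bracket in the definition of $d$ is at most $3\cdot2^{-k}$. Hence $d\le(9n+10)2^{-k}$ on $V_k$.

Conversely, by compactness there is a $\delta\in(0,2^{-k})$ such that $\max_i v_{i,k}\ge\delta$ on $T$, and such that any two disjoint sets $\overline Q$ and $\Gamma_{j,g}$ as above are at distance at least $\delta$. Given $x\in X$, choose $i$ with $v_{i,k}(t(x))\ge\delta$ and the component $Q\ni t(x)$. Then $v_{j,g}(t(x))\ge\delta$ for every coordinate in which $V(i,Q)$ demands equality. Therefore, $d(x,y)<2^{-k}\delta$ implies $(x,y)\in V(i,Q)$. Thus, the sets $V_k$ form a base of the uniformity.

Finally, let $(x,y)\in X\times X$ lie in the closure of $V(i,Q)$. The conditions on the coordinates hold for $(x,y)$, and $t(x),t(y)\in\overline Q$. If $t(x),t(y)\in Q$, then $(x,y)\in V(i,Q)$. Otherwise $g=\min\{\gamma_i(x),\gamma_i(y)\}\le k$, and we may assume that $g=\gamma_i(x)$. By (X2), $y_{i,g}=x_{i,g}=b_i(x)\notin R_i$. As $y\in E$, this forces $\gamma_i(y)=g$. So $b_i(y)=b_i(x)$, and $x=y$ by (X2). Hence $V_k$ is closed.
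\end{proof}

\begin{lemma}\label{l4}
If $Z\subset E$ is closed and $Z\cap X=\varnothing$, then there exists an $a\in\prod_{(i,g)\in J}R_i$ such that $Z\cap(T\times\{a\})=\varnothing$. Consequently, $\dim X\ge n$.
\end{lemma}

\begin{proof}
Fix a type $\gamma$ with $F(\gamma)\ne\varnothing$. A \emph{label} for $\gamma$ is a function $p$ on a finite subset of $\{(i,g):g<\gamma_i\}$ with $p(i,g)\in R_i$. Let $[p]$ be the set of points of $E\cap Y_\gamma$ whose coordinates extend $p$. The sets $[p]\cap B$, where $B$ runs through a countable base of the product topology of $T\times C^J$, form a base of $E\cap Y_\gamma$.

Every nonempty closed subset $Z'$ of $Z\cap Y_\gamma$ has a nonempty relatively open subset on which some $b_i$ is constant. Indeed, otherwise each of the finitely many closed sets $\{(z,z'):b_i(z)=b_i(z')\}$ is nowhere dense in $Z'\times Z'$. Then every nonempty open subset of $Z'$ contains two nonempty open sets whose images under each $b_i$ are disjoint. Since $Z'$ is completely metrizable, a Cantor scheme yields a transversal subset of $Z$, contrary to (X1).

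Starting with $Z\cap Y_\gamma$, we can therefore remove, by transfinite recursion, nonempty traces of basic sets $[p]\cap B$, on each of which some $b_i$ is constant, until nothing remains. No pair $(p,B)$ is used twice. Let $S_\gamma(p)\subset C$ be the countable set of the constants recorded at the steps which use $p$. Then
\begin{equation}\label{e1}
\text{each $z\in Z\cap Y_\gamma$ lies in some $[p]$ with $b_i(z)\in S_\gamma(p)$ for some $i\in F(\gamma)$.}
\end{equation}

We first choose the $a_{i,g}$ for $i=n,n-1,\dots,1$ in this order and, for each $i$, in increasing order of $g$. Take $a_{i,g}\in R_i$ outside all sets $S_\gamma(p)$ such that $\gamma_i=g$ and $p$ agrees with $a$ at all $(j,h)\in\operatorname{dom}p$ with $j\ge i$. These coordinates of $a$ are already chosen, because $h<g$ if $j=i$. The remaining values of $p$ lie in $R_0\cup\dots\cup R_{i-1}$. So at most $\aleph_{i-1}$ points are excluded, and the choice is possible.

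Every $z\in Z$ has $F(\gamma(z))\ne\varnothing$, since $z\notin X$. Hence \eqref{e1} and the above choice give the following.
\begin{itemize}
\item[$(*)$] If $z\in Z$ and $z_{j,h}=a_{j,h}$ for all $j\ge1$ and all $h$, then $\gamma_0(z)<\infty$ and $b_0(z)\in S_{\gamma(z)}(p)$ for some label $p$ with $z\in[p]$.
\end{itemize}

Next we choose the $a_{0,g}$ recursively. Let
$$
L_g=\{z\in Y:t(z)\in\Gamma_{0,g},\ z_{j,h}=a_{j,h}\text{ whenever $j\ge1$ or $h<g$}\}.
$$
This is a compact subset of $E$, because $v_{0,h}$ vanishes on $\Gamma_{0,g}$ for $h\ge g$. We want $a_{0,g}\in R_0$ to lie outside the compact set $M_g=\{z_{0,g}:z\in Z\cap L_g\}$.

Let $z\in Z\cap L_g$. If $\gamma_0(z)=h<g$, then $z\in L_h$ and $a_{0,h}\in M_h$, contrary to an earlier choice. So $\gamma_0(z)=g$. By $(*)$, $z_{0,g}\in S_{\gamma(z)}(p)$, where $p$ is a finite restriction of the part of $a$ already chosen. There are only countably many such sets. Thus, $M_g$ is a countable compact subset of $C$, and it cannot contain the dense set $R_0$. This allows us to choose $a_{0,g}$.

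If $z=(t,a)$ belonged to $Z$, then $(*)$ would give $g=\gamma_0(z)<\infty$, and so $a_{0,g}\in M_g$. This proves the first assertion.

Suppose that $\dim X\le n-1$. Take a finite open cover $\{O_j\}$ of $T$ by sets of diameter less than $1$. There is a cover of $X$ by relatively open sets $U_j\subset t^{-1}(O_j)$, no $n+1$ of which have a common point. The sets
$$
\widetilde U_j=\{z\in E:t(z)\in O_j,\ d(z,X)<d(z,X\setminus U_j)\}
$$
are open in $E$ and cover $X$. No $n+1$ of them have a common point $z$, since a point of $X$ whose distance from $z$ is close enough to $d(z,X)$ would lie in all the corresponding $U_j$. By the first assertion, the $\widetilde U_j$ cover some set $T\times\{a\}$, which $t$ maps homeomorphically onto $T$. This contradicts Lebesgue's covering theorem.
\end{proof}

\begin{theorem}\label{t1}
For each integer $n\ge1$, the following conditions are equivalent:
\begin{enumerate}
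\item $2^\omega\ge\aleph_n$;
\item there exists a metrizable topological group $G$ of weight at most $2^\omega$ with $\ind G=0$ and $\dim G=n$.
\end{enumerate}
The group can be chosen Abelian and of weight $\aleph_n$. A metrizable group of weight at most $2^\omega$ with $\ind G=0$ and $\dim G=\infty$ exists if and only if $2^\omega>\aleph_\omega$.
\end{theorem}

\begin{proof}
Assume (1), and let $X$ be the space constructed above. By Lemma~\ref{l3}, we can choose sets $W_k$ as in Lemma~\ref{l1}. The resulting group $G=(A_0(X),\|\cdot\|_\sigma)$ is metrizable and zero-dimensional. The differences of points of a dense subset of $X$ generate a dense subgroup, so the weight of $G$ is at most $\aleph_n$. For a fixed $x_0\in X$, the map $x\mapsto x-x_0$ embeds $X$ in $G$. Since $\dim$ is monotone in metrizable spaces, Lemma~\ref{l4} gives $\dim G\ge n$. By Lemma~\ref{l2}, $\dim G=n$ and the weight of $G$ is exactly $\aleph_n$.

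If $2^\omega=\aleph_m$ with $m$ finite, then Lemma~\ref{l2} gives $\dim G\le m$ for every zero-dimensional metrizable group $G$ of weight at most $2^\omega$. This proves that (2) implies (1). As $2^\omega\ne\aleph_\omega$, it also proves necessity in the last assertion. For sufficiency, take the product of the groups constructed for all $n$.
\end{proof}

\begin{remark}\label{rem}
By Theorem~\ref{t1}, no upper bound for the gap between $\ind$ and $\dim$ of metrizable groups is provable in ZFC, provided that ZFC is consistent. The theorem says nothing about groups of weight greater than $2^\omega$. In particular, I do not know whether a zero-dimensional metrizable group with $\dim G\ge2$ can exist under GCH. Enlarging the sets $R_i$ does not suffice, because (X2) requires $b_i$ to distinguish all the points of $X$ at which it is defined.
\end{remark}

Lemma~\ref{l1} has a second application, which needs no assumption beyond ZFC. The group $A(X)$ is zero-dimensional whenever $\dim X=0$ (see \cite[Section~7.6]{AT}), while Shakhmatov \cite{Sh} showed that $\ind X=0$ is not enough for Tychonoff spaces. As far as I know, the question of whether $\ind X=0$ is enough for metrizable $X$, which goes back to Arhangel'skii, has remained open. The closest earlier result is the nonembeddable space of \cite{S06} mentioned at the beginning. Below, $F(X)$ denotes the free topological group of $X$.

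\begin{theorem}\label{t2}
\begin{enumerate}
\item For a nonempty metrizable space $X$, the group $A(X)$ is zero-dimensional if and only if every neighborhood of the diagonal in $X\times X$ contains a clopen neighborhood of the diagonal. This condition is also necessary for $F(X)$ to be zero-dimensional.
\item There exists a zero-dimensional completely metrizable space $X$ such that neither $A(X)$ nor $F(X)$ is zero-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $X$ is paracompact, the neighborhoods of the diagonal form a uniformity, and each of them contains a set $\{p<1\}$ for a continuous pseudometric $p\le1$.

If $\ind A(X)=0$, choose a clopen neighborhood $V$ of $0$ inside the open unit $\|\cdot\|_p$-ball. Then $\{(x,y):x-y\in V\}$ is a clopen neighborhood of the diagonal contained in $\{p<1\}$. If $\ind F(X)=0$, choose a clopen neighborhood $V$ of the identity inside the preimage of this ball under the natural homomorphism $F(X)\to A(X)$, and use $\{(x,y):xy^{-1}\in V\}$.

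Conversely, suppose that the condition holds. Let $p\le1$ be a continuous pseudometric, and let $d$ be a compatible metric on $X$. Recursively choose sets $W_k$ as in Lemma~\ref{l1} with $W_k\subset\{p+d<2^{-k}\}$ for $k\ge1$. Then $p\le q$. The function $N$ is continuous on the open subgroup $A_0(X)$ of $A(X)$, and $N\ge\|\cdot\|_p$. Thus, every $\|\cdot\|_p$-ball about $0$ contains a clopen neighborhood of the form $\{N<r\}$.

(2) Roy's space $\Delta$ \cite{Roy} is zero-dimensional, completely metrizable, and of cardinality $2^\omega$; hence it is realcompact. Nyikos \cite{Ny} proved that $\Delta$ is not $\mathbb N$-compact. This means that $\Delta$ carries an ultrafilter $\mathcal U$ of clopen sets which has the countable intersection property and empty intersection. Take a point $\xi\in\beta\Delta$ in the closures of all members of $\mathcal U$. Then $\xi\notin\Delta$. By realcompactness, there is a continuous function $f\colon\Delta\to[1,\infty)$ whose extension to $\beta\Delta$ takes the value $\infty$ at $\xi$.

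Let $X=\Delta\times(\{0\}\cup\{1/m:m\ge1\})$. Suppose that the open set
$$
\{((y,s),(y',s'))\in X\times X:|s-s'|<1/f(y)\}
$$
contains a clopen neighborhood $W$ of the diagonal. The sets
$$
S_m=\{y\in\Delta:((y,0),(y,1/m))\in W\}
$$
are clopen, and they cover $\Delta$ because $W$ is open. We have $f<m$ on $S_m$, so $S_m\notin\mathcal U$. Hence the complements of the $S_m$ belong to $\mathcal U$ and have empty intersection, which is a contradiction. It remains to apply (1).
\end{proof}

\end{document}
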